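# A short bijective proof of the Green–Xu product formulas for orthogonal bases of type $E_8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Xu proved a product formula for the level generating function of each of the 50 sum classes of orthogonal bases of positive roots in $E_8$. They also showed that the generating function of all 2025 bases is $[3][5][9][15]$. We prove both results using only textbook facts about root systems. One lemma about the vertices of a 4-cube gives two moves, which raise the level by 1 and by 2. Applying these moves along four walks in the Dynkin diagram produces every basis exactly once and identifies each sum class with a box of lattice points.

## 1. Introduction

### Notation

We follow the conventions of [3]. Let $e_1,\dots,e_9$ span $\mathbb R^8$, with $(e_i,e_j)=\delta_{ij}-\frac19$. Their only linear relation is $\sum e_i=0$. The root system $\Phi$ of type $E_8$ consists of the vectors $e_i-e_j$ and $\pm(e_i+e_j+e_l)$ with distinct indices. Its simple roots are
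$$\alpha_1=e_1-e_2,\qquad \alpha_2=-(e_1+e_2+e_3),\qquad \alpha_i=e_{i-1}-e_i\quad(3\le i\le 8).$$
The Dynkin diagram is

```
        2
        |
1 - 3 - 4 - 5 - 6 - 7 - 8
```

The set $\Phi_+$ of positive roots consists of
$$e_i-e_j,\qquad -(e_i+e_j+e_l),\qquad e_i+e_j+e_9,\qquad e_9-e_i,\tag{1}$$
where the indices $i,j,l$ that occur are increasing and at most 8. We write $s_\beta$ for the reflection in $\beta$, and $s_i=s_{\alpha_i}$. We put $[n]=1+q+\dots+q^{n-1}$.

A *frame* is a set of eight pairwise orthogonal positive roots, and $\Omega$ is the set of frames. The *sum* and the *level* of a frame $R$ are
$$\sigma(R)=\sum_{\beta\in R}\beta,\qquad \rho(R)=\#\{\delta\in\Phi_+ : s_\beta\delta\in\Phi_+\text{ for all }\beta\in R\}.$$
Our starting frame is
$$\theta_A=\{e_9-e_8,\ \ e_1+e_8+e_9,\ \ -(e_1+e_6+e_7),\ \ -(e_1+e_4+e_5),\ \ \alpha_2,\ \alpha_3,\ \alpha_5,\ \alpha_7\}.$$

Put $(c_1,c_2,c_3,c_4)=(1,2,4,7)$ and
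$$\mathcal S=\{d\in\mathbb Z^4:\ 0\le d_i\le c_i\text{ for all }i,\quad d_{i-1}\ge\min(d_i-1,c_{i-1})\text{ for }i=2,3,4\}.$$
For $d\in\mathcal S$, let $\nu_i$ be the product of the last $d_i$ letters of the $i$-th of the words
$$s_1,\qquad s_3s_4,\qquad s_2s_4s_5s_6,\qquad s_1s_3s_4s_5s_6s_7s_8 .$$
We will see that $\nu_4\nu_3\nu_2\nu_1\theta_A$ is a frame. Its sum is denoted by $\Psi(d)$. This is the map of [3, Definition 2.13], with the words written out. We also put
$$|d|=d_1+d_2+d_3+d_4,\qquad B(d)=\{k\in\mathbb Z^4: 0\le k_i\le d_i\text{ for all }i\}.$$

Finally, write $r_{ij}$ and $r_{ijl}$ for the positive roots with the given indices in $\{1,\dots,9\}$. Green and Xu define two families of frames.

* $\Omega_M$: choose an index $z$ and a perfect matching of the other eight indices. Take $r_{ij}$ and $r_{ijz}$ for each matched pair $\{i,j\}$. This gives $9\cdot105=945$ frames.
* $\Omega_F$: choose a pair $\{x,y\}$ and a Fano plane on the other seven indices. Take $r_{xy}$, together with $r_{ijl}$ for each line $\{i,j,l\}$. This gives $36\cdot30=1080$ frames.

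### The theorem

**Theorem 1** (Green–Xu [3, Theorems 2.15 and 5.7]). *The map $\Psi$ is a bijection from $\mathcal S$ onto $\sigma(\Omega)$, and for every $d\in\mathcal S$,*
$$\sum_{R\in\sigma^{-1}(\Psi(d))}q^{\rho(R)}=q^{|d|}\prod_{i=1}^4[d_i+1].\tag{2}$$
*Moreover,*
$$\sum_{R\in\Omega}q^{\rho(R)}=[3][5][9][15],\tag{3}$$
$$\sum_{R\in\Omega_M}q^{\rho(R)}=[3][5][7][9],\qquad \sum_{R\in\Omega_F}q^{\rho(R)}=q^7[3][5][8][9].\tag{4}$$

### Previous proofs

In [1, 2], Green and Xu showed that $(\Omega,\rho)$ is a quasiparabolic set in the sense of Rains and Vazirani [7]. They studied the fibres of $\sigma$ and obtained (3) by computer. Green [4] gave a Lehmer code for the largest fibre, which has 240 elements.

To my knowledge, the only previous computer-free proof of Theorem 1 is the one in [3]. It divides the frames into four types and determines the roots counted by $\rho$ through a table of cases for each type. The results are converted into statistics on matchings and labelled Fano planes. The indexing by $\mathcal S$ is handled using the structure theory of [1], heaps and nonnesting matchings. The proof then invokes two earlier enumerations. One is Watson's formula for matchings with prescribed right endpoints [5], weighted by the statistic of Deodhar and Srinivasan [6]. The other is Green's formula for labelled Fano planes [4].

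### What is new

The proof below uses none of these ingredients. A single induction treats all 50 fibres and gives the following bijective form of (2).

**Theorem 2.** *The frames $R_{d,k}$ defined in Section 3, for $d\in\mathcal S$ and $k\in B(d)$, list every element of $\Omega$ exactly once. They satisfy*
$$\sigma(R_{d,k})=\Psi(d),\qquad \rho(R_{d,k})=|d|+|k|.$$

Matchings and Fano planes appear only in the last step, to recognize the two sets named in (4). We neither use nor reprove the descriptions in [3] of which roots are counted by $\rho$.

Two ideas are borrowed from Green and Xu. The three configurations in Lemma 3 are their alignment, crossing and nesting [1, 2]. The four walks extend the four chains of the heap in [3], where formula (6) below also appears. Everything we need about them is proved here.

We assume only these standard facts [8]:

* Non-proportional roots have inner product $0$ or $\pm1$.
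* The reflection in a simple root permutes the other positive roots.
* The systems $E_8$ and $E_7$ have 120 and 63 positive roots. The roots orthogonal to a given root form a system of type $E_7$ and $D_6$, respectively.
* The expansions of the highest roots of $E_8$, $E_7$, $D_6$ and $D_4$ in simple roots, recalled in Lemma 4.

## 2. Two moves

**Lemma 3.** *Let $R$ be a frame with sum $\gamma$, and let $b$ be a simple root with $(\gamma,b)=-2$.*

*(a) The set $s_bR$ is a frame with sum $\gamma+2b$ and level $\rho(R)+1$. It does not contain $b$.*

*(b) If $R$ contains a simple root $a$ adjacent to $b$, then $s_as_bR$ is a frame with sum $\gamma+2b$ and level $\rho(R)+2$. It contains $b$.*

*Proof.* We have $(\gamma,\beta)=2$ for every $\beta\in R$, so $b\notin R$. Expand $b=\frac12\sum_{\beta\in R}(b,\beta)\beta$. The numbers $(b,\beta)$ lie in $\{0,\pm1\}$, their squares add up to $4$, and their sum is $-2$. Hence
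$$b=\tfrac12(\beta_1-\beta_2-\beta_3-\beta_4)$$
for four distinct roots $\beta_i\in R$. In case (b) we have $(a,b)=-1$, so we may take $\beta_4=a$.

The reflections in the elements of $R$ carry $b$ to the sixteen roots $\frac12(\pm\beta_1\pm\beta_2\pm\beta_3\pm\beta_4)$. These are the vertices of a cube $C$. We name the vertices by their signs and write $*$ for an arbitrary sign. Each vertex $({+}{*}{*}{*})$ is obtained from $b$ by adding positive roots, so it is positive. The opposite vertices $({-}{*}{*}{*})$ are therefore negative.

Let $w$ be $1$, $s_b$ or, in case (b), $s_as_b$. The only positive root made negative by $s_b$ is $b=({+}{-}{-}{-})$. The only ones made negative by $s_as_b$ are $b$ and $a+b=({+}{-}{-}{+})$. Thus $w^{-1}\Phi_+$ agrees with $\Phi_+$ outside $C$. In particular, $wR$ is a frame.

Since $s_{w\beta}(w\delta)=ws_\beta\delta$, we have
$$\rho(wR)=\#\{\delta\in w^{-1}\Phi_+ : s_\beta\delta\in w^{-1}\Phi_+\text{ for all }\beta\in R\}.$$
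Every $s_\beta$ with $\beta\in R$ preserves $\Phi\setminus C$. So the roots outside $C$ contribute the same amount for each $w$. A vertex of $C$ is counted exactly when it and its four neighbours in the cube lie in $w^{-1}\Phi_+$. This gives the following table.

| $w$ | $C\cap w^{-1}\Phi_+$ | vertices counted |
|---|---|---|
| $1$ | $({+}{*}{*}{*})$ | none |
| $s_b$ | $({+}{*}{*}{*})$, with $({+}{-}{-}{-})$ replaced by $({-}{+}{+}{+})$ | $({+}{+}{+}{+})$ |
| $s_as_b$ | $({+}{*}{*}{*})$, with $({+}{-}{-}{*})$ replaced by $({-}{+}{+}{*})$ | $({+}{+}{+}{*})$ |

To check the last column, note that a counted vertex must stay in the set when its first sign is changed. This leaves no candidates in the first row, $({*}{+}{+}{+})$ in the second, and $({*}{+}{+}{*})$ in the third. A candidate beginning with $-$ fails, because changing its second sign takes it out of the set. A candidate beginning with $+$ succeeds, because it differs from every removed vertex in at least two places. So $C$ contributes $0$, $1$ and $2$, respectively, which proves the claims about levels.

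Finally, $s_b\gamma=\gamma+2b$, and $b\notin s_bR$ because $-b\notin R$. In case (b) we have $(\gamma+2b,a)=2-2=0$, so $s_a$ fixes $\gamma+2b$. Also $s_as_b(a)=b$. ∎

**Lemma 4.** $\rho(\theta_A)=0$.

*Proof.* In terms of $\alpha_1,\dots,\alpha_8$, the first four roots of $\theta_A$ have coefficients
$$23465432,\qquad 22343210,\qquad 01122210,\qquad 01121000.$$
They are the highest roots of the subsystems $E_8\supset E_7\supset D_6\supset D_4$ on the nodes 1–8, 1–7, 2–7 and 2–5. (Thus $\theta_A$ is Kostant's cascade.) They have inner product $1$ with $\alpha_8,\alpha_1,\alpha_6,\alpha_4$, respectively, and each is orthogonal to the other simple roots of its subsystem.

Let $\delta\in\Phi_+$. If none of $\alpha_8,\alpha_1,\alpha_6,\alpha_4$ occurs in $\delta$, then $\delta\in\{\alpha_2,\alpha_3,\alpha_5,\alpha_7\}\subset\theta_A$, and $s_\delta\delta$ is negative. Otherwise, take the first of the four that occurs, and let $\beta\in\theta_A$ be the corresponding highest root. Then $\delta$ lies in the subsystem of $\beta$, and $(\delta,\beta)\ge1$. Hence $s_\beta\delta=\delta-(\delta,\beta)\beta$ is negative. ∎

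## 3. Four walks

Four walkers move on the Dynkin diagram, whose nodes we identify with the simple roots. They start at the four simple roots in $\theta_A$ and have the following routes:
$$\begin{array}{ll}
\text{walker 1:}&3\to1,\\
\text{walker 2:}&2\to4\to3,\\
\text{walker 3:}&5\to6\to5\to4\to2,\\
\text{walker 4:}&7\to8\to7\to6\to5\to4\to3\to1.
\end{array}$$

Separating the cases $d_3\le3$ and $d_3=4$ in the definition of $\mathcal S$ gives $\mathcal S=\mathcal S_M\sqcup\mathcal S_F$, where, with $d_0=0$,
$$\mathcal S_M=\{d: 0\le d_i\le d_{i-1}+1\text{ for }1\le i\le 4\},\qquad \mathcal S_F=\{(1,2,4,j):0\le j\le7\}.\tag{5}$$
For $t\in\mathcal S$ define
$$\gamma_t=\begin{cases}4e_9+2(e_{2-t_1}+e_{4-t_2}+e_{6-t_3}+e_{8-t_4})&\text{if }t\in\mathcal S_M,\\ 4e_9+2e_{8-t_4}&\text{if }t\in\mathcal S_F.\end{cases}\tag{6}$$
Adding the roots of $\theta_A$ gives $\sigma(\theta_A)=2e_9-2(e_1+e_3+e_5+e_7)=\gamma_0$. Let $u_1,\dots,u_4$ be the standard basis of $\mathbb Z^4$.

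**Lemma 5.** *The vectors $\gamma_t$ are distinct. Suppose that $t$ and $t+u_i$ lie in $\mathcal S$, and that step number $t_i+1$ of walker $i$ ends at $b$. Then $\gamma_{t+u_i}=\gamma_t+2b$ and $(\gamma_t,b)=-2$.*

*Proof.* For $t\in\mathcal S_M$ we have $1\le2-t_1<4-t_2<6-t_3<8-t_4\le8$. Since $e_1,\dots,e_8$ are linearly independent, the vectors in (6) are distinct. They all have squared length $16$, because $32-\frac{12^2}{9}=20-\frac{6^2}{9}=16$.

Step $j$ of walker $i$ ends at $e_{2i-j}-e_{2i-j+1}$, except for the last step of walker 3. So $\gamma_{t+u_i}=\gamma_t+2b$ is immediate from (6) for all other steps. For the exceptional step, $t=(1,2,3,t_4)$, and adding $2b=2\alpha_2$ cancels the terms $2(e_1+e_2+e_3)$ of $\gamma_t$, as required.

Comparing squared lengths now gives $4(\gamma_t,b)+8=0$. ∎

Fix $d\in\mathcal S$. Walker $i$ leaves the diagram as soon as it has made $d_i$ steps, and its remaining steps are cancelled. If $d_i=0$, it leaves at once. The steps that are not cancelled are made in the following order, read from top to bottom.

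| walker | steps | nodes that other walkers may still occupy |
|---|---|---|
| 4 | $7\to8$ | $3,\ 2,\ 5$ |
| 3 | $5\to6$ | $3,\ 2,\ 8$ |
| 1 | $3\to1$ | $2,\ 6,\ 8$ |
| 2 | $2\to4\to3$ | $6,\ 8$ |
| 3 | $6\to5\to4\to2$ | $8$ |
| 4 | $8\to7\to6\to5\to4\to3\to1$ | none |

In words, walkers 4 and 3 first take one step out of the way, and then the walkers finish in turn. This order has two properties.

**(A)** *When a walker steps from $a$ to $b$, every other walker still present stands on a root orthogonal to both $a$ and $b$.* Indeed, in each row, no node in the third column is equal or adjacent to a node in the second.

**(B)** *If $t_i$ is the number of steps walker $i$ has made so far, then $t\in\mathcal S$.* The condition $t_{i-1}\ge\min(t_i-1,c_{i-1})$ is trivial when $t_i\le1$. When $t_i\ge2$, walker $i-1$ has already left. Then $t_{i-1}=d_{i-1}$ and $t_i\le d_i$, so the condition follows from $d\in\mathcal S$.

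**Definition.** For $k\in B(d)$, obtain $R_{d,k}$ from $\theta_A$ by going through the steps in order. At the $j$-th step $a\to b$ of walker $i$, apply
$$s_as_b\quad\text{if } j\le k_i,\qquad\qquad s_b\quad\text{if } j>k_i.$$

**Proposition 6.** *The sets $R_{d,k}$, for $k\in B(d)$, are distinct frames with sum $\gamma_d$ and level $|d|+|k|$. Moreover, $\gamma_d=\Psi(d)$.*

*Proof.* Suppose that walker $i$ has made $t_i$ steps so far. For $k\in B(t)$, let $R_k$ be the set obtained from $\theta_A$ by applying the rule in the definition to those steps. We prove the following by induction on $|t|$.

(i) The $R_k$ are distinct frames with sum $\gamma_t$ and level $|t|+|k|$.

(ii) If walker $i$ is still present, then the root on which it stands belongs to $R_k$ if and only if $k_i=t_i$.

For $t=0$ the only set is $\theta_A$. It has sum $\gamma_0$, has level $0$ by Lemma 4, and contains all four starting roots.

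Now let walker $i$ step from $a$ to $b$, and put $t'=t+u_i$. The new sets, indexed by $B(t')$, form two families:
$$R'_k=s_bR_k\quad(k\in B(t)),\qquad\qquad R'_{k+u_i}=s_as_bR_k\quad(k\in B(t),\ k_i=t_i).$$
By (B) and Lemma 5, we have $(\gamma_t,b)=-2$ and $\gamma_t+2b=\gamma_{t'}$. By (ii), we have $a\in R_k$ whenever $k_i=t_i$. So Lemma 3 applies to both families. All the new sets are frames with sum $\gamma_{t'}$, and their levels are $|t'|+|k|$ and $|t'|+|k+u_i|$, respectively.

Within each family the frames are distinct, since $s_b$ and $s_as_b$ are invertible. Every frame in the second family contains $b$, and no frame in the first does. This proves (i), and also (ii) for walker $i$. By (A), the root occupied by any other walker is fixed by $s_a$ and $s_b$, so (ii) persists for that walker. This completes the induction, which ends at $t=d$.

For $k=0$, the reflections applied are the letters of $\nu_4\nu_3\nu_2\nu_1$ from right to left, except that the first steps $s_8$ and $s_6$ of walkers 4 and 3, if present, are applied early. This does not change the product, because $s_8$ commutes with the letters of $\nu_3\nu_2\nu_1$, and $s_6$ commutes with those of $\nu_2\nu_1$. Hence $R_{d,0}=\nu_4\nu_3\nu_2\nu_1\theta_A$, and $\Psi(d)=\gamma_d$. ∎

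## 4. Proof of Theorems 1 and 2

The vectors $\gamma_d$ are distinct, so by Proposition 6 all the frames $R_{d,k}$ are distinct. Those with a given $d$ have level generating function
$$f(d)=\sum_{k\in B(d)}q^{|d|+|k|}=\prod_{i=1}^4q^{d_i}[d_i+1].$$
We add these polynomials, and then compare cardinalities to see that no frame has been missed.

**Summing over $d$.** Put $\langle n\rangle_r=[n+1][n+2]\cdots[n+r]$. Since $[n+r+1]-[n]=q^n[r+1]$, we have
$$\langle n\rangle_{r+1}-\langle n-1\rangle_{r+1}=q^n[r+1]\langle n\rangle_r .$$
As $\langle-1\rangle_{r+1}=0$, telescoping gives
$$\sum_{n=0}^{N}q^n\langle n\rangle_r=\frac{\langle N\rangle_{r+1}}{[r+1]},\qquad\text{and hence}\qquad [m+1]\sum_{n=0}^{m+1}q^n\langle n\rangle_r=\frac{\langle m\rangle_{r+2}}{[r+1]}.\tag{7}$$
Using (5), sum over $d_4,d_3,d_2,d_1$ in turn by the second identity in (7), with $r=1,3,5,7$. The result is
$$\sum_{d\in\mathcal S_M}f(d)=\frac{\langle0\rangle_9}{[2][4][6][8]}=[3][5][7][9].\tag{8}$$
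The first identity, with $r=1$ and $N=7$, gives
$$\sum_{d\in\mathcal S_F}f(d)=q^7[2][3][5]\cdot\frac{[8][9]}{[2]}=q^7[3][5][8][9].\tag{9}$$
Since $[7]+q^7[8]=[15]$, the total is $[3][5][9][15]$. Setting $q=1$ shows that we have constructed $2025$ frames.

**Counting all frames.** In $D_6$, orthogonal roots $\pm x_i\pm x_j$ have equal or disjoint supports, and each support carries two positive roots, which are orthogonal. So the sets of six orthogonal positive roots correspond to the $15$ perfect matchings of the six coordinates. Counting orthogonal bases with one marked root then gives $63\cdot15/7=135$ bases of positive roots in $E_7$, and $120\cdot135/8=2025$ in $E_8$.

Thus the $R_{d,k}$ exhaust $\Omega$, which proves Theorem 2. It follows that $\Psi$ is a bijection onto $\sigma(\Omega)$, and that
$$\sigma^{-1}(\Psi(d))=\{R_{d,k}:k\in B(d)\}.$$
This proves (2) and (3).

**The two families.** Let $h(v)=3(v,e_9)$. This linear form takes the values $0,1,2,3$ on the four kinds of root in (1). For $R\in\Omega_M$, the value $h(\sigma(R))$ is $4\cdot2=8$ if $z=9$, and $3+2+3\cdot1=8$ otherwise. For $R\in\Omega_F$, it is $3+7\cdot1=10$ if $9\in\{x,y\}$, and $3\cdot2+4\cdot1=10$ otherwise.

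By (6), $h(\gamma_d)$ is $8$ on $\mathcal S_M$ and $10$ on $\mathcal S_F$. So $\Omega_M$ lies in the union of the fibres indexed by $\mathcal S_M$, and $\Omega_F$ lies in the union of those indexed by $\mathcal S_F$. By (8) and (9), these unions have $945$ and $1080$ elements, so both inclusions are equalities. Equations (8) and (9) now give (4). ∎
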